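\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\nc}{\textbf{nc}}
\newcommand{\im}{\operatorname{im}}

\title[Formality of the symplectic arc algebra]{Formality of the symplectic arc algebra via products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abouzaid and Smith's theorem that the symplectic arc algebra is formal over every field of characteristic zero. We view the $(k,k)$-nilpotent slice as the complement of a divisor in $(\bP^1)^{2k}$. Discs meeting this divisor once define a degree one Hochschild class, whose weights can be read off from the lines in $(\bP^1)^{2k}$. A clean intersection argument and an anti-symplectic involution then give purity. No Hilbert scheme appears, and no holomorphic disc has to be found explicitly.
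\end{abstract}

\maketitle

\section{Introduction}

Khovanov's link cohomology can be assembled from the arc algebras \cite{Kh1}, finite-dimensional graded algebras whose idempotents are indexed by crossingless matchings. In the Floer-theoretic version of the invariant, due to Seidel and Smith \cite{SS}, each matching becomes a Lagrangian submanifold of an affine variety. Floer cochains carry higher products, which have no combinatorial counterpart. Abouzaid and Smith \cite{AS1} showed that these products can be removed in characteristic zero, as the first step in their identification of the two link invariants \cite{AS2}. This paper gives a simpler proof of their theorem.

Fix $k\geq 1$ and real numbers $t_1<\dots<t_{2k}$ with sum zero. Let $\cY_k$ be the fibre of the adjoint quotient map over these eigenvalues, in the slice to a nilpotent of Jordan type $(k,k)$ in $\mathfrak{sl}_{2k}(\bC)$. A crossingless matching $\wp$ of the $t_j$ has an iterated vanishing cycle $L_\wp\cong (S^2)^k$ in $\cY_k$. Write $\cF(\cY_k)$ for the full subcategory of the $\bZ$-graded Fukaya category formed by the $L_\wp$ with $\wp$ in the upper half-plane. Its total morphism algebra is the \emph{symplectic arc algebra}.

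\begin{Theorem}[Abouzaid--Smith]\label{thm:main}
Over any field $\bk$ of characteristic zero, the $A_\infty$-category $\cF(\cY_k)$ is formal.
\end{Theorem}

We keep the strategy of \cite{AS1}. By a criterion of Seidel, it is enough to find a degree one Hochschild cocycle which acts on Floer cohomology by the grading. Such cocycles are modelled on the dilations of \cite{SSo}; see also \cite{GP}. From \cite{AS1} we also take the idea of counting discs that meet a divisor at infinity and a push-off of it, the correction of that count by a nullhomology of a Gromov--Witten cycle, and the use of cyclic modules. Mak and Smith \cite{MaS} extended the method of \cite{AS1} to the extended arc algebras. A conjectural Hochschild vanishing for those algebras would have given an algebraic proof, but Barmeier and Wang \cite{BW} disproved it.

The simplification comes from three changes.
\begin{enumerate}
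\item We compactify $\cY_k$ to $X=(\bP^1)^{2k}$ in place of a Hilbert scheme. There is one divisor at infinity in place of three, and the only sphere that can bubble is a line. Chern zero spheres, multiple covers and the correction term for a base locus all disappear.
\item The weights on $HF^*(L_\wp,L_\wp)$ follow from the intersection numbers of lines with divisors. This replaces the classification of Maslov index two discs and the analysis of their signs.
\item Any two of the Lagrangians can be deformed to meet cleanly in a product of spheres, and the remaining ambiguity in the weights is removed by averaging over an anti-symplectic involution. This replaces the counts of polygons in Milnor fibres and the study of triples of matchings.
\end{enumerate}
The embedding $\cY_k\subset X$ is known from the theory of Hecke modifications; see Kamnitzer \cite{Ka}, who builds on work of Mirkovi\'c--Vybornov and Ng\^o, and Boozer \cite{Bo}. Products of diagonals or antidiagonals in $(S^2)^{2k}$ were attached to matchings in \cite{Kh2,JR}. Anti-symplectic involutions have been used to constrain Fukaya categories in \cite{Sh2,So}.

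\medskip\noindent\textbf{Outline of the paper.} Section \ref{sec:alg} proves the algebraic criteria. Section \ref{sec:geom} describes the compactification, and Section \ref{sec:nc} constructs the cocycle. Section \ref{sec:arc} shows that the Floer groups are cyclic modules, and Section \ref{sec:end} proves Theorem \ref{thm:main}.

\subsection*{Conventions}
Throughout, $\bk$ has characteristic zero. Fukaya categories are set up as in \cite{Se}. We use the standard analysis behind the closed--open map and its multiplicativity \cite[Section 2]{Sh1}, including gluing at an interior node \cite[Chapter 10]{McS}. The other inputs are the construction of the $L_\wp$ in \cite{SS}, Po\'zniak's theorem on clean intersections, and the effect of an anti-symplectic map on the Fukaya category. Each is stated where it is needed. No result of \cite{AS1} or \cite{AS2} is used.

\section{Formality results}\label{sec:alg}

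\subsection{Pure vector fields}
Let $\cA$ be a $\bZ$-graded $A_\infty$-category. Its bar construction $T$ is the coalgebra of composable words of positive length in $\cA[1]$, and the $A_\infty$-structure is a degree one coderivation $\mu$ of $T$. By an \emph{\nc-vector field} we mean a degree one Hochschild cocycle $b$ with constant term $b^0=0$. Equivalently, $b$ is a degree zero coderivation of $T$ commuting with $\mu$. Its linear term $b^1$ induces a derivation of $H(\cA)$. We call $b$ \emph{pure} if this derivation is the Euler field $E$, which multiplies each homogeneous element by its degree.

A minimal model of $\cA$ comes with quasi-isomorphisms $i$ into $\cA$ and $p$ out of $\cA$ satisfying $p\circ i=\mathrm{id}$ \cite[Section 1]{Se}. Then $p\circ b\circ i$ is an \nc-vector field on the minimal model with the same action on cohomology. So in this section we may assume $\mu^1=0$.

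The following criterion is due to Seidel \cite[Section 2]{AS1}, and is a form of Sullivan's weight argument \cite{Su}. We prove it by diagonalising $b$.

\begin{Theorem}\label{thm:pure}
If $\cA$ has a pure \nc-vector field, then $\cA$ is formal.
\end{Theorem}

\begin{proof}
Let $N$ be the coderivation of $T$ which multiplies a word by its total degree in $T$, and put $B=b-N$. Then $[B,\mu]=-\mu$. The linear term of $B$ multiplies $a$ by $|a|-(|a|-1)=1$. Hence for a word $w$ of length $n$ we have $Bw=nw$ modulo shorter words. The positive integers are distinct in $\bk$, so $B$ has a unique eigenvector $\Phi(w)$ of eigenvalue $n$ which equals $w$ modulo shorter words. These eigenvectors span $T$.

Since $B$ is a coderivation, the same uniqueness in $T\otimes T$ shows that $\Phi$ commutes with the coproduct. So $\Phi$ is a coalgebra automorphism, and its linear term is the identity. As $\mu$ lowers the eigenvalue of $B$ by one, $\Phi^{-1}\mu\Phi$ lowers length by exactly one. It is therefore an $A_\infty$-structure whose only operation is the product $\mu^2$.
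\end{proof}

\subsection{Categories equivalent to their opposites}
Write $H(L,L')$ for the morphism spaces of $H(\cA)$.

\begin{Proposition}\label{prop:criterion}
Suppose that the following hold for all objects $L,L'$ of $\cA$.
\begin{enumerate}
\item $H(L,L)$ is non-negatively graded, with degree zero part $\bk$, and $H(L,L')$ is generated over it by one homogeneous element.
\item The product $H(L',L)\otimes H(L,L')\to H(L,L)$ is non-zero.
\item After shifting each object $L$ by some integer $n_L$, the category $\cA$ is quasi-isomorphic to $\cA^{op}$, by a functor which is the identity on objects.
\item There is an \nc-vector field $b$ which acts as $E$ on every $H(L,L)$.
\end{enumerate}
Then $\cA$ is formal.
\end{Proposition}

\begin{proof}
The derivation $b^1-E$ preserves degrees and vanishes on every $H(L,L)$. By (1), it acts on $H(L,L')$ as a scalar $\lambda(L,L')$. By (2),
\[
\lambda(L,L')+\lambda(L',L)=0.
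\]
Shifting objects and passing to the opposite category both carry \nc-vector fields to \nc-vector fields, without changing the linear term. The functor in (3) is invertible because $\cA$ is minimal, so conjugating $b$ by it gives a second \nc-vector field $b'$ on $\cA$. The functor identifies $H^j(L,L')$ with $H^{j+n_L-n_{L'}}(L',L)$. So $b'$ acts on $H(L,L')$ as $E+\lambda(L',L)+n_L-n_{L'}$, and $b+b'$ acts as $2E+n_L-n_{L'}$.

Multiplication by $n_L-n_{L'}$ on each $H(L,L')$ defines an \nc-vector field, since these scalars telescope along composable words. Subtract it from $b+b'$ and divide by two. The result is pure, and Theorem \ref{thm:pure} applies.
\end{proof}

\section{Geometry of the slice}\label{sec:geom}

\subsection{The slice}
As in \cite{SS}, points of the slice are the polynomials
\[
A(z)=z^kI-z^{k-1}A_1-\dots-A_k,\qquad A_j\in\mathfrak{gl}_2(\bC),\quad \operatorname{tr}A_1=0.
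\]
For distinct complex numbers $t=(t_1,\dots,t_{2k})$ with sum zero, put
\[
Y=Y_t=\Big\{A \;:\; \det A(z)=\prod_j(z-t_j)\Big\}.
\]
For real $t$ this is $\cY_k$. The K\"ahler form of \cite{SS} is $\Omega=-dd^c\psi$. Here $\psi$ is the sum, over all $j$ and all entries $a$ of $A_j$, of $\psi_j(a)$, where $\psi_j$ is strictly subharmonic and equals $|a|^{\alpha/j}$ at infinity for a fixed $\alpha>k$. The choice of the $\psi_j$ is immaterial, and we take them to be radial.

\subsection{Embedding the slice}
Let $X=(\bP^1)^{2k}$, with points $\ell=(\ell_1,\dots,\ell_{2k})$. Let $x_j\in H^2(X)$ be the positive generator from the $j$-th factor. A \emph{$j$-line} is a sphere in $X$ along which only $\ell_j$ varies.

Let $V$ be the $2k$-dimensional space of $\bC^2$-valued polynomials of degree less than $k$. For any $t\in\bC^{2k}$ and vectors $v_1,\dots,v_{2k}\in\bC^2$, let $\delta_t(v_1,\dots,v_{2k})$ be the determinant of
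\begin{equation}\label{eq:matrix}
V\longrightarrow\bC^{2k},\qquad s\longmapsto\big(\det(s(t_j),v_j)\big)_j.
\end{equation}
This is multilinear in the $v_j$, so $\delta=\delta_t$ is a section of $\mathcal O(1,\dots,1)$ on $X$. It vanishes at $\ell$ exactly when some non-zero $s\in V$ \emph{interpolates} $\ell$, meaning that $s(t_j)\in\ell_j$ for all $j$. Let $D=D_t$ be its zero divisor. For the rest of this section the $t_j$ are distinct, with sum zero.

\begin{Lemma}
The map $A\mapsto(\im A(t_j))_j$ is an isomorphism $Y\to X\setminus D$.
\end{Lemma}

\begin{proof}
The roots of $\det A$ are simple, so each $A(t_j)$ has rank one. The module of all polynomials interpolating the lines $\ell_j=\im A(t_j)$ contains $A\cdot\bC[z]^2$. Both have codimension $2k$ in $\bC[z]^2$, so they are equal. Since $A$ is monic of degree $k$, this module meets $V$ trivially, and $\delta(\ell)\neq0$.

Conversely, suppose that \eqref{eq:matrix} is invertible. There is then a unique monic $A$ of degree $k$ whose columns interpolate $\ell$, and it depends regularly on $\ell$. Its determinant is monic of degree $2k$ and vanishes at each $t_j$. Hence $A\in Y$ and $\im A(t_j)=\ell_j$.
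\end{proof}

A line through a point of $Y$ meets $D$ once, transversely. Every component of $D$ meets such a line, so all meridians of $D$ bound in $Y$, and $H^1(Y)=0$. Since $c_1(X)=2[D]$, gradings may therefore be computed with the volume form that has a double pole along $D$.

The function $\varphi=-\log\|\delta\|^2$, formed with the Fubini--Study metrics, is an exhausting K\"ahler potential on $Y$ for a multiple of the standard product form on $X$. We pass between $\varphi$ and $\psi$ by the following standard device.

\begin{Lemma}\label{lem:patch}
Let $f,h$ be exhausting strictly plurisubharmonic functions on $Y$, and let $K\subset Y$ be compact. Some strictly plurisubharmonic function equals $f$ near $K$, and equals $C(h-R)$ outside a compact set, for constants $C>0$ and $R$. The same holds in compact families.
\end{Lemma}

\begin{proof}
Choose $R>\max_Kh$. For large $C$, the function $C(h-R)$ is less than $f-1$ on $K$ and greater than $f+1$ on $\{R+1\le h\le R+2\}$. Take the regularised maximum of $f$ and $C(h-R)$ on $\{h\le R+2\}$, and extend it by $C(h-R)$.
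\end{proof}

\subsection{The divisor at infinity}
Let $D^\circ\subset D$ be the locus where $d\delta\neq0$. There \eqref{eq:matrix} has corank one, so the interpolating polynomial $s\in V$ is unique up to scale. Its coefficient $s_{k-1}$ of $z^{k-1}$ is non-zero, since otherwise $zs\in V$ would also interpolate. The map
\[
\nu\colon D^\circ\to\bP^1,\qquad \ell\mapsto[s_{k-1}],
\]
is $SL_2(\bC)$-equivariant, hence a submersion. With $e_1,e_2$ the standard basis of $\bC^2$, put
\[
Z=\nu^{-1}([e_1]),\qquad G_j=\{A\in Y: A(t_j)e_1=0\}.
\]
Thus $Z$ is closed in $D^\circ$, and is smooth of complex codimension two in $X$. Transposition of matrices is an automorphism of $Y$ taking $G_j$ to $\{\ell_j=[e_2]\}$, so the $G_j$ are smooth and mutually transverse.

\begin{Lemma}\label{lem:geometry}
\leavevmode
\begin{enumerate}
\item The $j$-line through $A\in Y$ meets $Z$ if and only if $A\in G_j$.
\item We have $[G_j]=-x_j$ in $H^2(Y)$, and $\sum_jG_j$ is the divisor of a regular function $g$ on $Y$.
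\item There is a family of sections $\delta^\epsilon$ of $\mathcal O(1,\dots,1)$ with $\delta^0=\delta$, such that $\delta^\epsilon$ has no zero on $Z$ for $\epsilon\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $v$ span $\ker A(t_j)$. The polynomial $s(z)=A(z)v/(z-t_j)$ lies in $V$, and $s(t_i)\in\ell_i$ for $i\ne j$. So it interpolates the point where the line meets $D$. Its leading coefficient is $v$.

(2) The vector $A(t_j)e_1$ is a section of the tautological bundle $\ell_j$, vanishing simply along $G_j$. Take $g(A)=\delta(A(t_1)e_1,\dots,A(t_{2k})e_1)$.

(3) Define a matrix $F$ by $Fe_1=e_2$ and $Fe_2=0$. Let $\delta^\epsilon$ be the determinant obtained by precomposing the formula \eqref{eq:matrix} with $r\mapsto r+\epsilon z^kFr_{k-1}$. Suppose that $\ell\in Z$ is interpolated by $s\in V$, with $s_{k-1}=e_1$, and also by $s'=r+\epsilon z^kFr_{k-1}$ for some $r\in V$. The polynomial $\det(s,s')$ has degree less than $2k$ and vanishes at every $t_j$, so it is zero. Its coefficient of $z^{2k-1}$ is $\epsilon\det(e_1,Fr_{k-1})$, so $Fr_{k-1}=0$. Then $s'=r$ lies in $V$, and is a multiple of $s$. Since $Fs_{k-1}\neq0$, we get $r=0$.
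\end{proof}

\section{An \nc-vector field}\label{sec:nc}

The goal of this section is the following statement. About the $L_\wp$ it uses only that they are Lagrangians diffeomorphic to $(S^2)^k$.

\begin{Proposition}\label{prop:field}
There is an \nc-vector field $b$ on $\cF(\cY_k)$ such that, for every object $L$ and every $i$,
\[
b^1(x_i|_L)=x_i|_L\quad\text{in } HF^2(L,L)\cong H^2(L).
\]
\end{Proposition}

\subsection{Set-up}
Define the Fukaya category in a large sublevel set $M=\{\psi\le R\}\subset Y$. Near $\partial M$ all Floer and perturbation data are \emph{standard}: they consist of the given complex structure and no Hamiltonian term. Extend them to $X$ by the standard data. For each pair $(L,L)$, use a Hamiltonian extending a small Morse function on $L$ with only even indices. Then
\begin{equation}\label{eq:even}
CF^*(L,L)\text{ is concentrated in even degrees.}
\end{equation}

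Lemma \ref{lem:patch}, with $f=\psi$ and $h=\varphi$, extends $\Omega|_M$ to a K\"ahler form on $X$ whose potential on $Y$ has a logarithmic pole along $D$. Call the intersection number of a curve with $D$ its \emph{degree}. The energy of a solution of Floer's equation is bounded in terms of its degree and its asymptotics. Non-constant holomorphic spheres have positive degree.

Fix $\epsilon\neq0$ so small that $\delta^{\epsilon'}$ has no zero on $M$ for $|\epsilon'|\le|\epsilon|$, and put $D'=\{\delta^\epsilon=0\}$. A solution with boundary in $M$ has the same intersection number with $D$ and with $D'$, and all its intersections with them are positive. If it has degree zero it lies in $Y$, and so in $M$ by the maximum principle. If it has degree one, it meets each of $D$ and $D'$ exactly once, transversely, at a smooth point.

Finally, put $H_i=\{\ell_i=p\}$, with $p\in\bP^1$ chosen so that $H_i$ is transverse to $Z$ and to all the $G_j$. This divisor represents $x_i$.

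\subsection{Moduli spaces of discs}
Consider discs with one output, $d\geq0$ inputs and one interior marked point. Identify each with the unit disc, so that the marked point is $0$ and the output is $1$. Choose consistent perturbation data for these domains, as for the closed--open map, which are standard outside $M$ and on a neighbourhood of $0$ in the domain. For an output chord $y_0$ and input chords $y_1,\dots,y_d$, define two spaces of solutions, each with a smooth function $\rho$ to $\bC$.
\begin{itemize}
\item $\cP_0$ consists of the solutions $u$ of degree zero, and $\rho(u)=g(u(0))$.
\item $\cP_1$ consists of the solutions $u$ of degree one with $u(0)\in Z$, and $\rho(u)$ is the unique point of the disc which $u$ maps to $D'$.
\end{itemize}
On $\cP_1$ the function $\rho$ never vanishes, because $Z\cap D'=\emptyset$. On $\cP_0$ it vanishes when $u(0)$ lies in some $G_j$.

Every solution maps a neighbourhood of its boundary into the interior of $M$, where the Hamiltonian term can be varied freely. By the usual unique continuation argument, generic data make these spaces regular, and make evaluation at interior points transverse to $Z$, the $G_j$, the $H_i$ and their intersections. Raising the degree by one raises the index by four, and $Z$ has real codimension four. So both spaces have dimension
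\[
d+|y_0|-|y_1|-\dots-|y_d|.
\]
They are oriented in the usual way, relative to the orientation lines of the chords, using the complex coorientation of $Z$.

Sequences in $\cP_0$ can degenerate only by breaking into discs in $M$. In the limit, $\rho$ is computed on the component carrying the marked point. For $\cP_1$ there is one further possibility.

\begin{Lemma}\label{lem:compact}
In a Gromov limit of curves in $\cP_1$, all discs not carrying the marked point lie in $M$. The rest of the limit is one of the following:
\begin{enumerate}
\item[(a)] a curve $u$ in some $\cP_1$, in which case $\rho\to\rho(u)$;
\item[(b)] a curve $u$ in some $\cP_0$ with $u(0)\in G_j$, together with the $j$-line through $u(0)$, in which case $\rho\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The degrees of the components are non-negative and sum to one. So one component has degree one, and the other non-constant components are discs in $M$. None of these is an unpunctured disc, by exactness. The limit of the points $u_n(0)$ lies in $D$. Hence the degree one component is either the disc carrying the marked point, or a sphere attached to that disc at $0$. Such a sphere is holomorphic for the standard complex structure and meets $M$, so it is a line not contained in $D$ or $D'$.

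In both cases the component meets $D$ once, transversely, at a point of $D^\circ$. This point lies in $Z$, since $Z$ is closed in $D^\circ$. For a line, Lemma \ref{lem:geometry}(1) now gives $u(0)\in G_j$. The degree one component also carries the only intersection with $D'$, which gives the limit of $\rho$.
\end{proof}

\subsection{Construction of the vector field}
By Sard's theorem, we can choose an open ray $\gamma\subset\bC$ from the origin which is transverse to $\rho$ on all the moduli spaces in this section. For $e=0,1$, put
\[
\cP_e^\gamma=\rho^{-1}(\gamma)\subset\cP_e.
\]

\begin{Lemma}\label{lem:ends}
Suppose $\dim\cP_e=2$. For each $e$, the ends of the one-manifold $\cP_e^\gamma$ at which $\rho\to0$ are in bijection with the finite set $\rho^{-1}(0)\subset\cP_0$. Corresponding ends for $e=0$ and $e=1$ have the same sign.
\end{Lemma}

\begin{proof}
By transversality, such an end involves no breaking, and its limiting disc $u$ has $u(0)$ on exactly one $G_j$. For $e=0$, the function $\rho$ is a local coordinate on $\cP_0$ near $u$, so there is exactly one end at $u$.

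For $e=1$, the limit is $u$ together with a $j$-line, by Lemma \ref{lem:compact}. The line has three distinct special points: the node, its intersection with $Z$, and its intersection with $D'$. Lines in $X$ are regular, and this one is transverse to $D$ and $D'$. So the space of nearby lines with these incidence conditions is cut out transversely, and evaluation at the node identifies it with an open subset of $G_j$. Since evaluation on $\cP_0$ is transverse to $G_j$, the nodal curve is regular. The gluing theorem gives, for each small $\zeta\neq0$, exactly one nearby solution sending $0$ to $Z$ and $\zeta$ to $D'$. Taking $\zeta\in\gamma$ gives exactly one end.

In both cases $\rho$ is a complex coordinate normal to the stratum $\rho=0$. The space of lines has its complex orientation, which is that of $G_j$. So the signs agree.
\end{proof}

The zero-dimensional spaces $\cP_e^\gamma$ are compact, since neither breaking nor the condition $\rho=0$ can occur in that dimension. Counting their points, with the signs used for the closed--open map, defines Hochschild cochains $b_0$ and $b_1$ of degree one. The ends of a one-dimensional $\cP_e^\gamma$ at which the disc breaks give the terms of the Hochschild differential of $b_e$. By Lemma \ref{lem:ends}, the other ends contribute equally for $e=0$ and $e=1$. Hence
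\[
b=b_1-b_0
\]
is a cocycle. Its constant term lies in the groups $CF^1(L,L)$, which vanish by \eqref{eq:even}. So $b$ is an \nc-vector field.

\subsection{Computing the weights}
We use a standard property of the closed--open map. Let $S\subset Y$ be a properly embedded cooriented submanifold. Then the count of discs in $\cP_0$ with no inputs, boundary on $L$ and $u(0)\in S$ represents $[S]|_L\in HF^*(L,L)$.

\begin{proof}[Proof of Proposition \ref{prop:field}]
Consider discs with boundary on $L$, no inputs, and an output of degree two. Add a second interior point $w$, free to move in the open disc, and require $u(w)\in H_i$. Choose perturbation data depending on $w$, standard outside $M$ and near $0$ as before. We require that they agree with the previous data when $w$ is near $0$, and that they are obtained by gluing the previous data when $w$ approaches the boundary.

This gives analogues $\cQ_e$ of the spaces $\cP_e$, and one-manifolds $\cQ_e^\gamma=\rho^{-1}(\gamma)$. The proof of Lemma \ref{lem:compact} applies unchanged, and leaves four types of end.
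\begin{enumerate}
\item The point $w$ moves to a boundary point other than the output, and breaks off on a disc in $M$. These ends contribute $b_e^1(x_i|_L)$.
\item The point $w$ moves to the output, or a strip breaks off. The intermediate chord would have degree one, so by \eqref{eq:even} there are no such ends.
\item We have $\rho\to0$, while $w$ tends to an interior point other than $0$. By the proof of Lemma \ref{lem:ends}, these ends contribute equally for $e=0$ and $e=1$.
\item We have $\rho\to0$ and $w\to0$.
\end{enumerate}

In case (4), the limiting disc $u$ is a rigid element of $\rho^{-1}(0)\subset\cP_0$. So $u(0)\in G_j$ for exactly one $j$, and $u(0)\notin H_i$ by transversality. This excludes $e=0$. For $e=1$, the attached $j$-line must meet $H_i$. If $j\neq i$ it does not, because $\ell_i$ is constant along it. If $j=i$ it meets $H_i$ once, transversely and positively. Each glued curve from Lemma \ref{lem:ends} then has exactly one point $w$ near $0$ with $u(w)\in H_i$. So the ends of type (4) count the discs with $u(0)\in G_i$.

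Subtracting the relation for $e=0$ from that for $e=1$, and using Lemma \ref{lem:geometry}(2), we obtain
\[
b^1(x_i|_L)=\pm[G_i]|_L=\mp\, x_i|_L.
\]
All chords here have even degree, and the divisors and lines have their complex orientations. So the sign depends only on the orientation conventions for domains, and not on $i$ or $L$. Replace $b$ by $-b$ if necessary.
\end{proof}

\section{The symplectic arc algebra}\label{sec:arc}

\subsection{Crossingless matchings}
We recall what we need from \cite[Sections 4 and 5]{SS}. Configurations are always translated so that their sum is zero.
\begin{enumerate}
\item[(S1)] For $t$ in a compact set, the critical points of $\psi|_{Y_t}$ are uniformly bounded. Closed Lagrangians can be carried along paths of configurations by rescaled parallel transport, which combines the symplectic connection with the fibrewise Liouville flow.
\item[(S2)] The Lagrangian $L_\wp$ is defined by induction on $k$. Contract one arc of $\wp$ to a point $a$. The resulting singular fibre has Morse--Bott critical locus $\{A(a)=0\}$. This locus belongs to the family of spaces of polynomials $(z-a)A'(z)$, whose members with $a=0$ are the fibres of the slice for $k-1$. Transport the Lagrangian of the remaining arcs through this family, to get a Lagrangian $K$ in the critical locus. In a nearby smooth fibre, take the points whose parallel transport converges to $K$, and transport this set back to $Y_t$. The result is diffeomorphic to $(S^2)^k$. Up to Hamiltonian isotopy, it is independent of choices, and an isotopy of $\wp$ acts on it by transport.
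\item[(S3)] Sliding one arc of $\wp$ across another does not change the Hamiltonian isotopy class of $L_\wp$ \cite[Lemma 49]{SS}.
\end{enumerate}
If $\wp$ lies in the upper half-plane, it can be turned into its reflection $\bar\wp$ by isotopies and slides, starting with the innermost arcs. So $L_\wp$ and $L_{\bar\wp}$ are Hamiltonian isotopic.

We also use Moser's argument in the following form \cite[Chapter 11]{CE}. In a smooth family of Liouville domains over an interval or a square, the completions can be identified by a smooth family of exact symplectomorphisms. A family of closed exact Lagrangians over a path then becomes a Hamiltonian isotopy. In particular, an isotopy of a pair of matchings preserves $HF^*(L_\wp,L_{\wp'})$ as a module over $\bk[x_1,\dots,x_{2k}]$, where $x_i$ acts by the Floer product with $x_i|_{L_\wp}$.

\subsection{Antidiagonals}
For a matching $\wp$, define
\[
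\Delta_\wp=\{\ell\in X:\ \ell_j=\ell_i^\perp\text{ whenever $\wp$ pairs $i$ with $j$}\}\cong(S^2)^k,
\]
where $\perp$ refers to the Hermitian product on $\bC^2$. This is Lagrangian for the standard product form on $X$, but it need not lie in $Y$.

Define an antiholomorphic involution of the slice by
\[
(\tau A)(z)=J\,\overline{A(\bar z)}\,J^{-1},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
It permutes the entries of each $A_j$ up to sign and conjugation. So it preserves $\psi$ and reverses $\Omega$. It covers complex conjugation of configurations, and commutes with all the constructions in (S1) and (S2).

Call a matching \emph{vertical} if its arcs are vertical segments, each symmetric about the real axis.

\begin{Lemma}\label{lem:real}
If $\wp$ is vertical, then $\Delta_\wp\subset Y$, and we may take $L_\wp=\Delta_\wp$.
\end{Lemma}

\begin{proof}
A polynomial is fixed by $\tau$ exactly when its coefficients are quaternions. In that case $A(z)$ is a quaternion for real $z$, and $|A(z)|^2=\det A(z)$. This has two consequences. First, the fixed loci are compact over compact sets of determinants. Second, if the determinant of a fixed polynomial vanishes at a real point $a$, then $A(a)=0$.

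On $Y\subset X$, the map $\tau$ exchanges the lines at conjugate points and replaces each by its orthogonal complement. So its fixed locus is $\Delta_\wp\cap Y$. This set is compact and open in $\Delta_\wp$. It contains the product of the matrices $\operatorname{diag}(z-t_j,z-\bar t_j)$, taken over the arcs. It is therefore all of $\Delta_\wp$.

We show by induction on $k$ that the fixed locus is $L_\wp$, starting from a point when $k=0$. All the paths in (S2) can be chosen invariant under conjugation, with $a$ real. Transport along them carries fixed loci to fixed loci. So, by induction, $K$ is the fixed locus of $\tau$ in the critical locus. By the second consequence, $K$ is the whole fixed locus of the singular fibre. By the first, the parallel transport of any fixed point of a nearby fibre exists up to the singular fibre and tends to $K$. Hence $\Delta_\wp\subset L_\wp$. Both are closed connected manifolds of dimension $2k$, so they are equal.
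\end{proof}

Call $t\in\bC^{2k}$ \emph{good} for $\wp$ if $\delta_t$ has no zero on $\Delta_\wp$. We allow points of $t$ to coincide. The condition is open, is invariant under affine maps of $\bC$, and depends on $\wp$ only through the pairing of indices.

\begin{Lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item If paired points coincide, and the resulting $k$ points are distinct, then $t$ is good.
\item Let $\omega=e^{2\pi i/k}$ and $0\le\theta\le\pi/2k$. The configuration consisting of the pairs $\{\omega^je^{i\theta},\omega^je^{-i\theta}\}$, for $1\le j\le k$, is good.
\item Let $t'\in\bC^{2m}$ and $t''\in\bC^{2k-2m}$ be good for two pairings, and let $a$ not be a point of $t''$. Then $(a+\epsilon t',t'')$ is good for the union of the pairings, for all small $\epsilon>0$. This holds uniformly in compact families.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1) and (2), suppose that $s=\sum_{n<k}s_nz^n$ interpolates a point of $\Delta_\wp$. In (1), $s$ vanishes at $k$ points, so $s=0$. In (2), orthogonality gives
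\[
0=\sum_{j=1}^k\big\langle s(\omega^je^{i\theta}),s(\omega^je^{-i\theta})\big\rangle=k\sum_{n=0}^{k-1}|s_n|^2e^{2in\theta}.
\]
The angles $2n\theta$ all lie in $[0,\pi)$, so again $s=0$.

For (3), take $a=0$. Write \eqref{eq:matrix} using the monomials $(z/\epsilon)^n$ for $0\le n<m$ and $z^n$ for $m\le n<k$. For unit vectors $v_j$, the matrix has the block form
\[
\begin{pmatrix}P'&O(\epsilon^m)\\ O(\epsilon^{1-m})&P''\end{pmatrix},\qquad
\det P'=\delta_{t'},\quad \det P''=\delta_{t''}\prod_j(t''_j)^m.
\]
Conjugation by a block scalar matrix makes both off-diagonal blocks $O(\epsilon^{1/2})$. So the determinant converges uniformly to $\det P'\det P''$, which has no zero on the product of the antidiagonals.
\end{proof}

\subsection{Cyclicity}

\begin{Proposition}\label{prop:cyclic}
For upper half-plane matchings $\wp$ and $\wp'$, the module $HF^*(L_\wp,L_{\wp'})$ over $\bk[x_1,\dots,x_{2k}]$ is non-zero and is generated by one homogeneous element.
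\end{Proposition}

\begin{proof}
Replace $\wp'$ by its reflection, using (S3). Then $\wp\cup\wp'$ is a union of $c\geq1$ disjoint simple closed curves, each made of arcs taken alternately from $\wp$ and $\wp'$.

\emph{Step 1: positioning the curves.} We claim that, after an isotopy of the plane, the following hold.
\begin{itemize}
\item Each curve is a round circle, and its marked points are equally spaced.
\item As the arcs of $\wp$ are contracted uniformly to their midpoints, the configuration is good for $\wp$ throughout. The same is true for $\wp'$.
\end{itemize}
For $c=1$ this is Lemma \ref{lem:good}(2). For $c>1$, choose a curve which encloses no other, and position the remaining curves by induction. The chosen curve bounds a disc disjoint from them, so it can be shrunk to an arbitrarily small round circle with equally spaced points. Parts (2) and (3) of Lemma \ref{lem:good} then prove the claim.

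By Lemma \ref{lem:good}(1), the contracted arcs of $\wp$ can be moved to distinct real points through good configurations. Goodness is open, so we may instead keep these arcs very short, and turn them to be vertical at the end. Do the same for $\wp'$. We obtain a smooth path $t(r)$, $r\in[-1,1]$, of configurations of distinct points, with $t(0)$ the position above. Over $[-1,0]$ the path is good for $\wp$ and carries an isotopy from $\wp$ to a vertical matching. Over $[0,1]$ it has the same properties for $\wp'$.

\emph{Step 2: changing the symplectic form.} Lemma \ref{lem:patch} gives potentials $\chi_r$ on $Y_{t(r)}$ which equal $C(\psi-R)$ outside a compact set. They equal $\varphi$ near $\Delta_\wp$ for $r\le0$, and near $\Delta_{\wp'}$ for $r\geq0$. By (S1), the potentials
\[
(1-\sigma)\chi_r+\sigma\, C(\psi-R),\qquad (r,\sigma)\in[-1,1]\times[0,1],
\]
make a large sublevel set of $\psi$ into a family of Liouville domains over a square.

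The submanifold $\Delta_\wp$ is Lagrangian over the path from $(0,0)$ to $(-1,0)$. By Lemma \ref{lem:real} it is also Lagrangian at $(-1,1)$, where it equals the vanishing cycle of the vertical matching. By linearity it is Lagrangian over the segment from $(-1,0)$ to $(-1,1)$. Transport continues this family from $(-1,1)$ to $(0,1)$, where it ends at $L_\wp$. All these Lagrangians are simply connected, hence exact. The same argument applies to $\wp'$ on the other half of the square. The classes $x_i$ are defined over the whole family, so
\[
HF^*(L_\wp,L_{\wp'})\cong HF^*(\Delta_\wp,\Delta_{\wp'})
\]
as modules, up to a shift. The right side is computed with the potential $\chi_0$.

\emph{Step 3: clean intersection.} At a point of $\Delta_\wp\cap\Delta_{\wp'}$, the lines along each circle alternate between some $\ell\in\bP^1$ and $\ell^\perp$. So the intersection is clean, and equals $N\cong(S^2)^c$. The ring $H^*(N)$ is generated by the restrictions of the $x_i$.

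Po\'zniak's theorem \cite[Section 3.4]{Po} applies to closed exact Lagrangians meeting cleanly along a connected manifold $N$. It says that, for a suitable small perturbation built from a Morse function on $N$, the Floer generators and strips are the critical points and gradient lines of that function. So with $\bZ/2$ coefficients the Floer cohomology is $H^*(N)$ up to a shift, and ambient classes act by restriction and cup product.

Choose a Morse function with only even indices. The integral Floer complex then has zero differential and rank $2^c$. Choose one variable $x_i$ for each circle, and apply the $2^c$ square-free monomials in these variables to the generator of lowest degree. The resulting elements form a basis modulo two. Their determinant is therefore odd, and they form a basis over $\bk$.
\end{proof}

\section{Formality of the symplectic arc algebra}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
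We check the four hypotheses of Proposition \ref{prop:criterion} for $\cF(\cY_k)$.

(1) We have $HF^*(L_\wp,L_\wp)\cong H^*((S^2)^k)$, and the $x_i$ act on $HF^*(L_\wp,L_{\wp'})$ through this ring. So (1) follows from Proposition \ref{prop:cyclic}.

(2) By Poincar\'e duality \cite[Section 12e]{Se}, the product
\[
HF^*(L_{\wp'},L_\wp)\otimes HF^{2k-*}(L_\wp,L_{\wp'})\to HF^{2k}(L_\wp,L_\wp)\cong\bk
\]
is a perfect pairing. The groups are non-zero by Proposition \ref{prop:cyclic}.

(3) The configuration $t$ is real, so $\tau$ is an anti-symplectic involution of $\cY_k$. Reversing the sign of the symplectic form replaces the Fukaya category by its opposite \cite[Appendix B]{Sh2}; see also \cite[Section 5]{So}. Since $H^1(\cY_k)=0$, it follows that $\tau$ induces an equivalence between the $\bZ$-graded Fukaya category and its opposite. It takes $L_\wp$ to $L_{\bar\wp}$, which is Hamiltonian isotopic to $L_\wp$. As $L_\wp$ is simply connected, its brane structure is unique up to shift. This gives (3).

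(4) By Proposition \ref{prop:cyclic} with $\wp'=\wp$, the ring $HF^*(L_\wp,L_\wp)$ is generated by the degree two classes $x_i|_{L_\wp}$. The vector field $b$ of Proposition \ref{prop:field} acts as a derivation and fixes each of these classes. So $2b$ acts on this ring as the Euler field.

Hence $\cF(\cY_k)$ is formal.
\end{proof}

\begin{thebibliography}{MaS}

\bibitem[AS1]{AS1} M.~Abouzaid and I.~Smith, \emph{The symplectic arc algebra is formal}, Duke Math. J. \textbf{165} (2016), 985--1060.

\bibitem[AS2]{AS2} M.~Abouzaid and I.~Smith, \emph{Khovanov homology from Floer cohomology}, J. Amer. Math. Soc. \textbf{32} (2019), 1--79.

\bibitem[BW]{BW} S.~Barmeier and Z.~Wang, \emph{$A_\infty$ deformations of extended Khovanov arc algebras and Stroppel's conjecture}, arXiv:2211.03354.

\bibitem[Bo]{Bo} D.~Boozer, \emph{Moduli spaces of Hecke modifications for rational and elliptic curves}, arXiv:1805.11184.

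\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

\bibitem[GP]{GP} S.~Ganatra and D.~Pomerleano, \emph{A Log PSS morphism with applications to Lagrangian embeddings}, arXiv:1611.06849.

\bibitem[JR]{JR} M.~Jacobsson and R.~Rubinsztein, \emph{Symplectic topology of $SU(2)$-representation varieties and link homology, I}, preprint, 2008.

\bibitem[Ka]{Ka} J.~Kamnitzer, \emph{The Beilinson--Drinfeld Grassmannian and symplectic knot homology}, arXiv:0811.1730.

\bibitem[Kh1]{Kh1} M.~Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. \textbf{2} (2002), 665--741.

\bibitem[Kh2]{Kh2} M.~Khovanov, \emph{Crossingless matchings and the cohomology of $(n,n)$ Springer varieties}, Commun. Contemp. Math. \textbf{6} (2004), 561--577.

\bibitem[MaS]{MaS} C.~Y.~Mak and I.~Smith, \emph{Fukaya--Seidel categories of Hilbert schemes and parabolic category $\mathcal O$}, arXiv:1907.07624.

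\bibitem[McS]{McS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Po]{Po} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2, \textbf{196} (1999), 119--181.

\bibitem[Se]{Se} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

\bibitem[SS]{SS} P.~Seidel and I.~Smith, \emph{A link invariant from the symplectic geometry of nilpotent slices}, Duke Math. J. \textbf{134} (2006), 453--514.

\bibitem[SSo]{SSo} P.~Seidel and J.~Solomon, \emph{Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. \textbf{22} (2012), 443--477.

\bibitem[Sh1]{Sh1} N.~Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES \textbf{124} (2016), 165--317.

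\bibitem[Sh2]{Sh2} N.~Sheridan, \emph{Versality of the relative Fukaya category}, Geom. Topol. \textbf{24} (2020); arXiv:1709.07874.

\bibitem[So]{So} J.~Solomon, \emph{Involutions, obstructions and mirror symmetry}, arXiv:1810.07027.

\bibitem[Su]{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
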